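\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\FF}[1]{\mathbb{F}_{#1}}

\begin{document}

\title[Large sets of Kirkman triple systems of order $7q+2$]{A short construction for large sets of Kirkman triple systems of order $7q+2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen Wang proved that an LKTS$(q+2)$ and a cubic orthomorphism of order $q$
give rise to an LKTS$(7q+2)$. We give a short, self-contained proof of this
theorem. The blocks are read off from two Steiner triple systems, and the large
set is obtained by translating the layers of the point set by unequal amounts.
Three of the seven axioms of a cubic orthomorphism are never used: a symmetric
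difference family in an abelian group of order $q$ is enough.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a set of $v$ points. A \emph{Steiner triple system} STS$(v)$ on $X$
is a set of triples, called \emph{blocks}, covering each pair of points exactly
once. A set of blocks that partitions $X$ is a \emph{parallel class}. The
system is a \emph{Kirkman triple system} KTS$(v)$ if its blocks can be split
into parallel classes, of which there are then $(v-1)/2$. A \emph{large set}
LKTS$(v)$ consists of $v-2$ Kirkman triple systems on $X$, no two of which
share a block. By counting, these systems contain all triples of $X$.

The question of when an LKTS$(v)$ exists goes back to Sylvester, whose original
case $v=15$ was solved by Denniston~\cite{Den74}. Recursive methods include
Denniston's tripling~\cite{Den79}, the products of Lei~\cite{Lei} and of Zhang
and Zhu~\cite{ZZ}, and the construction of Wang and Shi~\cite{WS} for orders
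$q^n+2$; see Chang and Zhou~\cite{CZ} for background. Recently
C.~Wang~\cite{Wang} introduced cubic orthomorphisms and proved that an
LKTS$(7q+2)$ exists whenever an LKTS$(q+2)$ and a cubic orthomorphism of order
$q$ do. Since then, L.~Wang, Zhou and Chang~\cite{WZC} have announced that
their results, combined with those of a companion paper, give an LKTS$(v)$ for
every $v\equiv3\pmod6$. That route passes through $3$-wise balanced designs and
several dozen auxiliary designs, many of them specified by long tables. We make
no use of it.

Our aim is a simpler proof of the theorem of~\cite{Wang}, which we obtain under
a weaker hypothesis as Theorem~\ref{thm:main}. We keep the outline
of~\cite{Wang}: seven layers and two infinite points, four types of blocks, and
a resolution developed from three parallel classes and $(q+1)/2$ pairs of
blocks. The layers met by the four types follow the zero-sum construction of
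Schreiber~\cite{Sch} and Wilson~\cite{Wil}, and our third type uses a
quasigroup in the manner of Bose~\cite{Bose}.

The difference lies in the group actions. In~\cite{Wang}, ordinary translations
produce the large set, while the resolution is developed by maps twisted by the
orthomorphism. Two special axioms are then needed to control the pairs, and the
large set is verified by solving an equation for each kind of triple. Here
ordinary translations develop the resolution. The blocks can then be taken from
Steiner triple systems, so the pairs are covered without calculation, and no
table of base blocks is needed. Moreover, the invariance under translations
gives disjointness by one argument for all four types: after the layers are
shifted by suitable unequal amounts, each block meets an old block in exactly
two points, and so cannot be an old block itself.

Section~2 extracts a difference family from a cubic orthomorphism. Section~3
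contains the construction and the proof of the theorem, and Section~4 compares
the two hypotheses.

\section{Auxiliary structures}

Throughout, $G$ is an abelian group of order $q\equiv1\pmod6$. We first recall
the hypothesis of~\cite{Wang}.

\begin{defn}\label{def:CO}
Let $G\setminus\{0\}$ be the disjoint union of $G^+$ and $-G^+$, and let $f$ be
a permutation of $G$. Then $(G,f,G^+)$ is a \emph{cubic orthomorphism}, or
CO$(q)$, if
\begin{enumerate}
\item $a\mapsto f(a)-a$ permutes $G$;
\item $f(-a)=-f(a)$ for all $a$;
\item every orbit of $f$ on $G\setminus\{0\}$ has length $3$;
\item $f(G^+)=G^+$;
\item $a+f(a)+f^2(a)=0$ for all $a$;
\item for each $b$, the map $a\mapsto f^2(a)+f(b-a)$ permutes $G$;
\item for each $b$, the elements $a+f(b)-f(a+b)$ and $f^2(a)+f(b)-f(a+b)$, with
$a\in G^+$, together list $G\setminus\{0\}$.
\end{enumerate}
\end{defn}

We shall need only (1)--(4), and only in order to obtain the following
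classical object. It was considered for cyclic groups by Nov\'ak~\cite{Nov}
(see~\cite{FHW}), and is also called a Banff difference family~\cite{BMNR}.

\begin{defn}
A set $\mathcal F$ of triples of $G$ is a \emph{difference family} if the
differences $r-s$, taken over all $T\in\mathcal F$ and all ordered pairs of
distinct $r,s\in T$, list each nonzero element of $G$ once. It is
\emph{symmetric} if the triples $T$ and $-T$, for $T\in\mathcal F$, partition
$G\setminus\{0\}$.
\end{defn}

If $\mathcal F$ is a difference family, then it has $(q-1)/6$ members, and
$-\mathcal F=\{-T:T\in\mathcal F\}$ is a difference family too.

\begin{lemma}\label{lem:CO}
If $(G,f,G^+)$ satisfies conditions (1)--(4) of Definition~\ref{def:CO}, then
the orbits of $f$ on $G^+$ form a symmetric difference family.
\end{lemma}
\begin{proof}
These orbits are triples, and together with their negatives they partition
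$G\setminus\{0\}$. Put $\delta(a)=f(a)-a$. The differences within the orbits
are $\delta(a)$ and $-\delta(a)=\delta(-a)$, for $a\in G^+$. They list
$G\setminus\{0\}$ once, since $\delta$ is a permutation fixing $0$.
\end{proof}

We also recall the quasigroup of a difference family $\mathcal F$. The
definition says precisely that
\begin{equation}\label{eq:unique}
\text{for $r\ne s$ in $G$, there is a unique $(T,b)\in\mathcal F\times G$ with
$r,s\in T+b$.}
\end{equation}
Thus the translates $T+b$ form an STS$(q)$. Let $r\circ s$ be the third point
of the block through $r$ and $s$, and put $r\circ r=r$. The relation
$t=r\circ s$ is symmetric in $r,s,t$, so any two of these elements determine
the third. It is also invariant under translation.

\section{The construction}

Fix a symmetric difference family $\mathcal F$ in $G$, and let $\circ$ and $*$
be the operations obtained from $\mathcal F$ and $-\mathcal F$, respectively.
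Put
\[
X=(G\times\FF{7})\cup\{\infty_1,\infty_2\},
\qquad
H=(G\times\{0\})\cup\{\infty_1,\infty_2\}.
\]
We call $G\times\{x\}$ the \emph{layer} $x$. Let $R=\{1,2,4\}$ be the group of
squares in $\FF{7}^*$; its other coset is $-R$. Write $\infty(x)=\infty_1$ for
$x\in R$ and $\infty(x)=\infty_2$ for $x\in-R$. Let $\mathcal E$ consist of the
following blocks, where $r,s\in G$:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{Type I.}   & \{(r,x),(s,-x),(r-s,0)\},       & x\in R;\\[2pt]
\text{Type II.}  & \{(r,x),(s,2x),(r*s,4x)\},      & x=\pm1;\\[2pt]
\text{Type III.} & \{(r,x),(s,x),(r\circ s,-2x)\}, & x\in\FF{7}^*,\ r\ne s;\\[2pt]
\text{Type IV.}  & \{\infty(x),(r,x),(r,-2x)\},    & x\in\FF{7}^*.
\end{array}
\]
For $b\in G$, let $g_b$ fix $H$ pointwise and send $(a,x)$ to $(a+b,x)$ for
$x\ne0$. Each of the four types is invariant under $g_b$.

\begin{lemma}\label{lem:pairs}
The blocks of $\mathcal E$ cover no pair inside $H$, and cover every other pair
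of points of $X$ exactly once.
\end{lemma}
\begin{proof}
No block has two points in $H$. Two points outside $H$ lie in layers whose
ratio, up to inversion, is exactly one of $-1$, $2$, $1$, $-2$. In the first
three cases, the pair can occur only in Type I, II or III, respectively, and it
determines exactly one block of that type. In the last case, the pair is
$\{(r,x),(t,-2x)\}$ for a unique $x$. Its only block is of Type IV if $t=r$,
and of Type III with $s=r\circ t$ if $t\ne r$.

Now take a point $(r,y)\notin H$. Together with a point of the layer $0$, it
determines exactly one block, of Type I. It also lies in exactly two blocks of
Type IV, given by $x=y$ and by $-2x=y$. As $-2\notin R$, one of these contains
$\infty_1$ and the other contains $\infty_2$.
\end{proof}

\begin{lemma}\label{lem:resolution}
The set $\mathcal E$ can be split into $3q$ partitions of $X$ and $(q+1)/2$
partitions of $X\setminus H$.
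\end{lemma}
\begin{proof}
Call a block of $\mathcal E$ \emph{basic} if the first coordinates of its
points outside $H$ are all $0$, or are distinct elements of a single triple
$T$, where $T\in\mathcal F$ for Type III and $T\in-\mathcal F$ for Types I
and~II. By \eqref{eq:unique}, applied to $\mathcal F$ and $-\mathcal F$, every
block of $\mathcal E$ is uniquely of the form $g_b(B)$ with $b\in G$ and $B$
basic.

Label each triple of $\mathcal F\cup(-\mathcal F)$ as $T=\{a_0,a_1,a_2\}$, with
subscripts in $\mathbb Z_3$. For $j\in\mathbb Z_3$, let $P_j$ consist of the
following basic blocks.
\begin{enumerate}
\item[(a)] For each $T\in\mathcal F$, take
\[
\{(a_{j+1},x),(a_{j+2},x),(a_j,-2x)\},\qquad x\in\FF{7}^*.
\]
These blocks partition $T\times\FF{7}^*$.
\item[(b)] For each $T\in-\mathcal F$, take
\[
\{(a_j,x),(a_{j+1},2x),(a_{j+2},4x)\},\qquad x=\pm1.
\]
These two blocks cover the points $(a_{j+k},\pm2^k)$, $k\in\mathbb Z_3$. Cover
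the rest of $T\times\FF{7}^*$ by taking, for each $k$ and both orderings
$(r,s)$ of $T\setminus\{a_{j+k}\}$, the block
\[
\{(r,2^k),(s,-2^k),(r-s,0)\}.
\]
In the layer $0$, this uses the six differences of $T$.
\item[(c)] With $x=2^j$, take
\begin{gather*}
\{(0,x),(0,-x),(0,0)\},\\
\{\infty_1,(0,2x),(0,-4x)\},\qquad\{\infty_2,(0,-2x),(0,4x)\}.
\end{gather*}
These blocks partition $(\{0\}\times\FF{7})\cup\{\infty_1,\infty_2\}$.
\end{enumerate}
Each nonzero element of $G$ lies in one triple of
$\mathcal F\cup(-\mathcal F)$ and occurs once as a difference in
$-\mathcal F$. Hence $P_j$ partitions $X$, and so do all $3q$ sets $g_b(P_j)$.

As $j$ varies, (a)--(c) use every basic block of Types I, III and IV once. Of
Type~II, they use once each basic block given by a cyclic shift of some
$(a_0,a_1,a_2)$. The unused basic blocks are therefore
\[
\{(r,x),(s,2x),(t,4x)\},\qquad x=\pm1,
\]
where $(r,s,t)$ is $(0,0,0)$ or one of the three other orderings of a triple of
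$-\mathcal F$. There are $1+3(q-1)/6=(q+1)/2$ choices of $(r,s,t)$. For each
choice, the two blocks together have one point in every nonzero layer, so their
images under the maps $g_b$ partition $X\setminus H$.
\end{proof}

It remains to find $7q$ disjoint copies of $\mathcal E$. Give the points of
each nonzero layer $x$ an integer \emph{weight} $w(x)$, where
\[
w(1)=0,\quad w(2)=w(4)=1,\qquad w(-1)=3,\quad w(-2)=w(-4)=2.
\]
For $c\in G$, let $\pi_c$ fix $H$ pointwise and send $(a,x)$ to $(a+w(x)c,x)$
for $x\ne0$. For $z\in\FF{7}$, let $\tau_z$ fix $\infty_1,\infty_2$ and send
every $(a,x)$ to $(a,x+z)$.

\begin{lemma}\label{lem:disjoint}
The $7q$ sets $\tau_z\pi_c(\mathcal E)$, for $c\in G$ and $z\in\FF{7}$, are
pairwise disjoint.
\end{lemma}
\begin{proof}
A block of $\tau_z\pi_c(\mathcal E)$ determines $z$. Indeed, if it has no
infinite point, then its second coordinates sum to $3z$. If it contains
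$\infty_i$, then its layers are $y=x+z$ and $y'=-2x+z$, with
$\infty(x)=\infty_i$. The condition $\infty((y-y')/3)=\infty_i$ tells us which
layer is $y$, because $-1\notin R$, and then $3z=2y+y'$.

Since $\pi_c\pi_d=\pi_{c+d}$, it now suffices to show that
$\pi_c(B)\notin\mathcal E$ whenever $B\in\mathcal E$ and $c\ne0$. Exactly two
weights occur in $B\setminus H$: a block of Type II has weights $0,1,1$ or
$3,2,2$, and any other block meets one layer from $R$ and one from $-R$. Name
these weights $m$ and $n$ so that only one point $p$ of $B\setminus H$ has
weight $n$. The permutation $g_{-mc}\pi_c$ fixes the other two points of $B$
and shifts $p$ by $(n-m)c$. This shift is nonzero, as $1\le|n-m|\le3$ and
$\gcd(q,6)=1$. Thus $g_{-mc}\pi_c(B)$ meets $B$ in exactly two points, and by
Lemma~\ref{lem:pairs} it is not in $\mathcal E$. As $\mathcal E$ is invariant
under $g_{-mc}$, neither is $\pi_c(B)$.
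\end{proof}

\begin{theorem}\label{thm:main}
Suppose that an LKTS$(q+2)$ exists. If there is a CO$(q)$, or more generally a
symmetric difference family in an abelian group of order $q$, then an
LKTS$(7q+2)$ exists.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:CO}, we have a symmetric difference family in either case,
and the construction above applies. Let $\{\mathcal D_c:c\in G\}$ be an
LKTS$(q+2)$ on $H$, and put
\[
\mathcal B_c=\mathcal D_c\cup\pi_c(\mathcal E).
\]
Since $\pi_c$ fixes $H$, Lemmas~\ref{lem:pairs} and~\ref{lem:resolution} hold
for $\pi_c(\mathcal E)$ as well. By the first, $\mathcal B_c$ is an STS$(7q+2)$.
By the second, it is a KTS: join the $(q+1)/2$ parallel classes of
$\mathcal D_c$, one to one, to the $(q+1)/2$ partitions of $X\setminus H$.

Consider the $7q$ Kirkman triple systems $\tau_z(\mathcal B_c)$. A block of
$\tau_z(\mathcal D_c)$ meets the layer $z$ and no other. It therefore
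determines $z$, and then $c$, because the $\mathcal D_c$ are disjoint. A block
of $\tau_z\pi_c(\mathcal E)$ meets at least two layers, and it determines $z$
and $c$ by Lemma~\ref{lem:disjoint}. Hence no two of the $7q$ systems share a
block, and they form an LKTS$(7q+2)$.
\end{proof}

We also recover the explicit recursion of~\cite{Wang}.

\begin{cor}
Let $q$ be a product of prime powers $q_i\equiv1\pmod6$. Then an LKTS$(q+2)$
gives rise to an LKTS$(7q+2)$.
\end{cor}
\begin{proof}
As in~\cite{Wang}, let $G=\prod_i\FF{q_i}$ and let $f$ multiply each coordinate
by a primitive cube root of unity. Conditions (1)--(3) of
Definition~\ref{def:CO} hold coordinatewise. Negation fixes no nonzero element,
so it preserves no orbit of length $3$. Taking for $G^+$ the union of one orbit
from each pair $\{T,-T\}$ gives~(4). Now apply Lemma~\ref{lem:CO} and
Theorem~\ref{thm:main}.
\end{proof}

The orders $93,177,219,261$ and $303$ obtained in~\cite{Wang} are the cases
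$q=13$, $25$, $31$, $37$ and $43$.

\section{Concluding remarks}

Symmetric difference families exist for strictly more orders than cubic
orthomorphisms. Suppose that $(G,f,G^+)$ is a CO$(q)$ with $5\mid q$. Choose a
surjective homomorphism $\varphi:G\to\FF{5}$ and put
$S=\sum_{a\in G}\varphi(a)^4$, so that $S=4(q/5)$ in $\FF{5}$. When $r+s+t=0$,
we have
\[
(r-s)^4+(s-t)^4+(t-r)^4=9(r^4+s^4+t^4).
\]
By condition~(5), this applies to the values of $\varphi$ on each orbit of
length $3$. Summing over the orbits and using condition~(1) gives $S=9S$. Hence
$S=0$, that is, $25\mid q$. In particular, there is no CO$(55)$.

On the other hand, a cyclic STS$(q)$ exists for every $q\equiv1\pmod6$, and
Nov\'ak~\cite{Nov} conjectured that each such system is generated by a
symmetric difference family. This is known for $q\le61$; see
\cite[Theorem~22.3]{CR} and \cite[Section~4]{FHW}. Thus $\mathbb Z_{55}$ has a
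symmetric difference family. If the conjecture holds for even one cyclic system
of each order $q\equiv1\pmod6$, then the construction of Section~3 turns every
LKTS$(v)$ into an LKTS$(7v-12)$.

\end{document}
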